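\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathfrak A}
\newcommand{\pow}{\mathfrak P}
\newcommand{\term}{\mathfrak f}
\newcommand{\rep}{\mathcal R}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\keep}{\mathrm{keep}}
\newcommand{\swap}{\mathrm{swap}}
\newcommand{\col}{\mathrel{\triangleright}}
\newcommand{\cn}{\mathbin{@}}

\title{A Finite Colouring of Simply-Typed Terms\\ for Runs of Trivial Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
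Aehlig showed that it is decidable whether a tree automaton with trivial
acceptance condition has a run on the tree denoted by an arbitrary recursion
scheme. We give an elementary proof. Colour a ground term by the states that
accept its tree, and colour a function term $t$ by the set of pairs (colour of
$s$, colour of $ts$). There are finitely many colours at each type. The colours
of the symbols of the scheme pass a finite test, and any choice of colours that
passes the test yields a run.

The proof needs no order on higher types, no fixed points, no logical relation
and no normalisation theorem. It covers unsafe and divergent schemes of every
level, as well as regular lambda-trees.
\end{abstract}

\section{Introduction and Related Work}

A recursion scheme is a finite, simply-typed functional program whose output is
a possibly infinite tree. Such trees are usually not regular, so Rabin's
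theorem~\cite{Rabin} does not apply to them directly. Their monadic second order
theory is nevertheless decidable. Knapik, Niwi\'nski and Urzyczyn~\cite{KNU}
proved this for schemes obeying a syntactic ``safety'' condition, and
Ong~\cite{Ong} proved it for all schemes.

Independently of Ong, Aehlig~\cite{Aehlig} treated all schemes by a lighter
method, for the properties given by automata with trivial acceptance condition.
His main theorem says that the following problem is decidable.
\begin{quote}
The input is a recursion scheme, of any level, and a non-deterministic trivial
automaton $\A$. The question is whether $\A$ has a run on the tree that the
scheme denotes.
\end{quote}
This article gives a short proof of that theorem.

It is natural to describe a ground term by the set of states that accept its
tree, and a function term by a \emph{function} on descriptions. One then has to
show that these functions agree with the actual behaviour of terms. We use a
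\emph{relation} instead. The colour of a function term $t$ is
\[
 \chi(t)=\{(\chi(s),\chi(ts))\mid s\text{ a closed term}\}.
\]
We never ask whether this relation is single-valued, total or monotone. All
that matters is that each of its pairs has a witness $s$. Any colouring of the
left-hand side of an equation is therefore realised by actual arguments.
Substituting them into the right-hand side gives a matching colouring there.
This matching property can be checked finitely, and it is enough to construct a
run.

Each of the earlier proofs known to us needs more. Aehlig normalises infinite
lambda-trees continuously and annotates them with elements of ordered function
spaces. He proves soundness by a logical relation indexed by depth, and
completeness by a canonical semantics, extended from closed to open terms.
Salvati and Walukiewicz~\cite{SW15} evaluate terms in a finite monotone model
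with greatest fixed points. Their argument is brief, but it rests on the theorem
that a term and its B\"ohm tree have the same value; a recent direct proof of
such an adequacy statement, for head convergence, is in~\cite{XS}.
Kobayashi~\cite{Kob09,Kob13} and Kobayashi and Ong~\cite{KO09} use intersection
types. There soundness follows from subject reduction, while completeness
requires typing finite approximations of the scheme, or extracting types from
the reductions along a run. Parys~\cite{Parys} lowers the level of the scheme
one step at a time, and verifies each step through a calculus of explicit
substitutions. Here the scheme is neither approximated nor transformed, and
completeness is read off from the definition of $\chi$. The proof quotes no
earlier result.

Several of its ingredients are not new. The closest ancestor of $\chi$ is
Aehlig's canonical semantics, which is also defined from closed terms by
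recursion on types. It takes a union over all arguments whose semantics lies
below a given value, whereas $\chi$ keeps the exact pairs. The types extracted
in~\cite{KO09} and the residuals of~\cite{SW11} are related, and the passage to
colours resembles filtration in modal logic~\cite{BRV}. Our certificates are
finite tree automata closed under rewriting. These are a standard tool in term
rewriting~\cite{Genet,EZ}, and Kobayashi and Li~\cite{KL} use automata on terms
to abstract schemes with recursive types. Our soundness proof is the usual one
for such automata, and parallels Kobayashi's subject reduction. The contribution
is the observation that, for simple types, $\chi$ directly supplies such an
automaton.

Sections~\ref{sec:aut} and~\ref{sec:schemes} recall trivial automata and
recursion schemes. Section~\ref{sec:col} defines certificates, which are shown
to be sound in Section~\ref{sec:sound} and complete in
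Section~\ref{sec:complete}. These three sections contain the whole argument.
Section~\ref{sec:lambda} serves only to recover Aehlig's formulation for
lambda-trees. The decidability results are collected in Section~\ref{sec:mc}.

\section{Trivial Automata and Their Runs}\label{sec:aut}

Fix a finite set $\Sigma$ of \emph{terminals} $\term$, each with an arity
$\sharp(\term)$. A \emph{tree} is ordered and may be infinite. Each of its nodes
either carries a terminal $\term$ and has $\sharp(\term)$ children, or is a leaf
carrying the symbol $\bot$, for ``undefined''.

\begin{defi}[Trivial Automaton]
A \emph{trivial automaton} $\A$ consists of a finite set $Q$ of states, a set
$I\subseteq Q$ of initial states, and sets of transitions
$\delta(q,\term)\subseteq Q^{\sharp(\term)}$ for $q\in Q$ and $\term\in\Sigma$.

A \emph{run} on a tree $T$ assigns a state to each node. If a node carries a
terminal $\term$ and has state $q$, the tuple of states of its children must lie
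in $\delta(q,\term)$. We write $\acc(T)$ for the set of states that occur at the
root in some run on $T$. The automaton \emph{accepts} $T$ if
$\acc(T)\cap I\neq\emptyset$.
\end{defi}

\begin{rem}
Nothing is required at a $\bot$-leaf. This is the convention of~\cite{Aehlig},
where the automaton keeps its state throughout a computation that produces no
terminal.
\end{rem}

For $\term$ of arity $k$ and $a_1,\dots,a_k\subseteq Q$ put
\[
 \pre_\term(a_1,\dots,a_k)=
 \{q\mid \delta(q,\term)\cap(a_1\times\dots\times a_k)\neq\emptyset\},
\]
where the empty product is $\{()\}$. Since a run restricts to runs on the
subtrees, we have
\begin{equation}\label{eq:pre}
 \acc(\term(T_1,\dots,T_k))\subseteq\pre_\term(\acc(T_1),\dots,\acc(T_k)).
\end{equation}

\begin{exa}\label{ex:aut}
We borrow the running example of~\cite{Aehlig}. The terminals
$\mathtt f,\mathtt g,\mathtt a$ have arities $2,1,0$. The states are $q_0$,
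which is initial, and $q_1$. The non-empty sets of transitions are
\[
 \delta(q_0,\mathtt f)=\{(q_0,q_0)\},\quad
 \delta(q_0,\mathtt g)=\{q_1\},\quad
 \delta(q_1,\mathtt g)=\{q_0\},\quad
 \delta(q_0,\mathtt a)=\{()\}.
\]
The automaton checks that each chain of $\mathtt g$s has even length by the time
it reaches another terminal.
\end{exa}

\section{Recursion Schemes and the Trees They Denote}\label{sec:schemes}

\emph{Types} are generated from the ground type $\iota$ by $\rho\to\sigma$. A
terminal of arity $k$ has the type $\iota\to\dots\to\iota\to\iota$ with $k$
arguments. A \emph{symbol} is a terminal or a typed \emph{non-terminal}.
\emph{Terms} are finite and are built from symbols and typed variables by
well-typed application, which associates to the left. A term without variables
is \emph{closed}. We write $e[\vec t\,]$ for the result of substituting
$t_1,\dots,t_n$ for the variables $x_1,\dots,x_n$ in $e$.

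\begin{defi}[Recursion Scheme]
A \emph{recursion scheme} has finitely many non-terminals, among them a start
symbol $S$ of type $\iota$. Each non-terminal $F$ has exactly one equation
\[
 F x_1\dots x_n=e.
\]
Both sides are terms of type $\iota$, the $x_i$ are distinct variables, and $e$
contains no other variables.
\end{defi}

A closed ground term has the form $\term\,\vec t$ or $F\,\vec t$. In the second
case it makes the \emph{step} $F\,\vec t\to e[\vec t\,]$, where $F\vec x=e$ is
the equation of $F$. No other steps are allowed, so reduction is deterministic.

\begin{defi}[Denoted Tree]
Let $t$ be a closed ground term. If $t\to^*\term\,t_1\dots t_k$, then $\tree(t)$
has root $\term$ and subtrees $\tree(t_1),\dots,\tree(t_k)$. If the steps from
$t$ go on forever, then $\tree(t)=\bot$. The scheme \emph{denotes} $\tree(S)$.
We abbreviate $\acc(\tree(t))$ to $\acc(t)$.
\end{defi}

A step does not change the tree, so
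\begin{equation}\label{eq:step}
 \acc(F\,\vec t\,)=\acc(e[\vec t\,]).
\end{equation}

\begin{exa}\label{ex:scheme}
The scheme
\[
 S=F(W\mathtt g),\qquad
 F\varphi=\mathtt f\,(\varphi\,\mathtt a)\,(F(W\varphi)),\qquad
 W\varphi\,x=\varphi(\varphi\,x)
\]
denotes an infinite spine of $\mathtt f$s with side branches
$\mathtt g^2\mathtt a,\ \mathtt g^4\mathtt a,\ \mathtt g^8\mathtt a,\dots$
\end{exa}

\section{Finite Colourings and Certificates}\label{sec:col}

From now on a scheme and an automaton $\A$ are fixed.

\begin{defi}[Colours]
The finite set $C_\tau$ of \emph{colours} of type $\tau$ is given by
\[
 C_\iota=\pow(Q),\qquad C_{\rho\to\sigma}=\pow(C_\rho\times C_\sigma).
\]
A \emph{pattern} is built like a closed term, except that colours of type $\tau$
may be used as additional constants of type $\tau$.
\end{defi}

\begin{defi}[Colouring]
An \emph{assignment} $\gamma$ gives each symbol a colour of its type. It
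determines a relation $p\col c$, read ``the pattern $p$ can be coloured $c$'',
by the rules
\[
 \frac{}{h\col\gamma(h)}\qquad\qquad
 \frac{}{a\col a}\qquad\qquad
 \frac{r\col a\qquad s\col b\qquad (b,c)\in a}{rs\col c}
\]
where $h$ is a symbol and $a,b,c$ are colours of the appropriate types.
\end{defi}

A derivation of $p\col c$ is just a labelling of the syntax tree of $p$ with
colours. A pattern may have several colours, or none.

\begin{defi}[Certificate]
An assignment $\gamma$ is a \emph{certificate} if the following hold for all
ground colours $c$ and all tuples $\vec a$ of colours of the appropriate types.
\begin{itemize}
\item[(N)] For each equation $F\vec x=e$: if $F\,\vec a\col c$, then
  $e[\vec a]\col c$.
\item[(T)] For each terminal $\term$: if $\term\,\vec a\col c$, then
  $c\subseteq\pre_\term(\vec a)$.
\end{itemize}
\end{defi}

\begin{exa}
We continue Examples~\ref{ex:aut} and~\ref{ex:scheme}. Let $E=\{q_0\}$,
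$O=\{q_1\}$, $\keep=\{(E,E)\}$ and $\swap=\{(E,O),(O,E)\}$, and put
\[
\begin{array}{lll}
 \gamma(\mathtt a)=E,&\gamma(\mathtt g)=\swap,&
 \gamma(\mathtt f)=\{(E,\keep)\},\\[2pt]
 \gamma(S)=E,&\gamma(F)=\{(\keep,E)\},&
 \gamma(W)=\{(\swap,\keep),(\keep,\keep)\}.
\end{array}
\]
Condition (T) restates the four transitions. Condition (N) asks that
\[
 F(W\mathtt g),\qquad
 \mathtt f\,(\keep\,\mathtt a)\,(F(W\,\keep)),\qquad
 \swap\,(\swap\,E),\qquad
 \keep\,(\keep\,E)
\]
can all be coloured $E$, and they can. So $\gamma$ is a certificate.
\end{exa}

\begin{prop}\label{prop:dec}
The set of all certificates is finite and can be computed from the scheme and
the automaton.
\end{prop}
\begin{proof}
There are finitely many assignments, and for each of them finitely many
instances of (N) and (T). The set of colours of a pattern is computed by
recursion on the pattern.
\end{proof}

\section{Grafting and the Proof of Soundness}\label{sec:sound}

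\begin{lem}\label{lem:graft}
For any assignment and any closed terms $t_1,\dots,t_n$ the following hold.
\begin{itemize}
\item[(a)] If $h$ is a symbol and $h\,\vec t\col c$, then there are colours
  $\vec a$ with $h\,\vec a\col c$ and $t_i\col a_i$ for all $i$.
\item[(b)] If $e[\vec a]\col c$ and $t_i\col a_i$ for all $i$, then
  $e[\vec t\,]\col c$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), let $a_i$ be the colour of the argument $t_i$ in the given derivation,
and replace its subderivation by $a_i\col a_i$. For (b), replace the leaf
$a_i\col a_i$ at each occurrence of $x_i$ by a derivation of $t_i\col a_i$.
\end{proof}

\begin{thm}[Soundness]\label{thm:sound}
If $\gamma$ is a certificate and $t$ is a closed ground term with $t\col c$,
then $c\subseteq\acc(t)$.
\end{thm}
\begin{proof}
Call a pair $(u,q)$ of a closed ground term and a state \emph{good} if $u$ can
be coloured by some set containing $q$.
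\begin{itemize}
\item If $(F\,\vec t,q)$ is good, then so is $(e[\vec t\,],q)$, where
  $F\vec x=e$. Apply Lemma~\ref{lem:graft}(a), then (N), then
  Lemma~\ref{lem:graft}(b).
\item If $(\term\,t_1\dots t_k,q)$ is good, then there is
  $(q_1,\dots,q_k)\in\delta(q,\term)$ such that all $(t_i,q_i)$ are good.
  Indeed, Lemma~\ref{lem:graft}(a) and (T) give colours $a_i$ with
  $t_i\col a_i$ and $q\in\pre_\term(\vec a)$.
\end{itemize}
Given $q\in c$, we label $\tree(t)$ from the root downwards with good pairs,
starting with $(t,q)$. A node labelled $(u,q')$ will be the root of the subtree
$\tree(u)$. If that subtree is $\bot$, there is nothing to do. Otherwise
$u\to^*\term\,t_1\dots t_k$, and $(\term\,t_1\dots t_k,q')$ is good by the first
item. The second item then provides good pairs $(t_i,q_i)$ for the children. The
states in this labelling form a run with $q$ at the root.
\end{proof}

\section{The Canonical Colouring and the Proof of Completeness}
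\label{sec:complete}

\begin{defi}[Canonical Colour]
For closed terms $t$ of type $\tau$ we define $\chi(t)\in C_\tau$ by recursion
on $\tau$:
\[
 \chi(t)=
 \begin{cases}
  \acc(t)&\text{if }\tau=\iota,\\
  \{(\chi(s),\chi(ts))\mid s\text{ a closed term of type }\rho\}
   &\text{if }\tau=\rho\to\sigma.
 \end{cases}
\]
\end{defi}

The recursion is well founded because $s$ and $ts$ have the smaller types $\rho$
and $\sigma$. We shall never need to compute $\chi$. In this section $\col$
refers to the \emph{canonical assignment} $\gamma(h)=\chi(h)$, and
$\chi(\vec s)$ stands for $\chi(s_1),\dots,\chi(s_n)$.

\begin{lem}\label{lem:real}
For the canonical assignment the following hold.
\begin{itemize}
\item[(a)] If $h$ is a symbol and $h\,a_1\dots a_n\col c$, then there are closed
  terms $\vec s$ with $\chi(\vec s)=\vec a$ and $\chi(h\,\vec s)=c$.
\item[(b)] If $e$ has its variables among $\vec x$ and the terms $\vec s$ are
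  closed, then $e[\chi(\vec s)]\col\chi(e[\vec s])$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Induction on $n$. For $n=0$ we have $c=\gamma(h)=\chi(h)$. For $n>0$ there
is a colour $d$ with $h\,a_1\dots a_{n-1}\col d$ and $(a_n,c)\in d$. By induction
hypothesis $d=\chi(h\,s_1\dots s_{n-1})$ for closed terms $s_i$ with
$\chi(s_i)=a_i$. By the definition of $\chi$, the pair $(a_n,c)\in d$ has the
form $(\chi(s_n),\chi(h\,s_1\dots s_{n-1}s_n))$ for some closed $s_n$.

(b) Label each subterm $u$ of $e$ with $\chi(u[\vec s])$. A symbol $h$ gets
$\gamma(h)$ and a variable $x_i$ gets $\chi(s_i)$. At applications the labelling
is correct because $(\chi(s),\chi(ts))\in\chi(t)$ for all closed $t$ and $s$ of
matching types.
\end{proof}

\begin{thm}[Completeness]\label{thm:complete}
The canonical assignment is a certificate.
\end{thm}
\begin{proof}
Let $h\,\vec a\col c$ with $c$ ground. By Lemma~\ref{lem:real}(a) there are
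closed terms $\vec s$ with $\chi(\vec s)=\vec a$ and $c=\acc(h\,\vec s)$.
\begin{itemize}
\item Case $h=F$ with equation $F\vec x=e$. By~\eqref{eq:step} we have
  $c=\chi(e[\vec s])$, so $e[\vec a]\col c$ by Lemma~\ref{lem:real}(b).
\item Case $h=\term$. Here $a_i=\acc(s_i)$, so $c\subseteq\pre_\term(\vec a)$
  by~\eqref{eq:pre}.\qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{cor:char}
The set $\acc(S)$ is the union of the sets $\gamma(S)$ over all certificates
$\gamma$.
\end{cor}
\begin{proof}
Since $S\col\gamma(S)$, Theorem~\ref{thm:sound} gives
$\gamma(S)\subseteq\acc(S)$ for every certificate. By
Theorem~\ref{thm:complete} some certificate has $\gamma(S)=\chi(S)=\acc(S)$.
\end{proof}

\section{Regular Lambda Trees as Recursion Schemes}\label{sec:lambda}

Aehlig also proves decidability for automata that read the continuous normal
form of a regular lambda-tree, and so observe the individual reduction steps. We
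show that these normal forms are themselves denoted by schemes. The translation
is lambda lifting~\cite{Johnsson}.

A \emph{lambda-tree} is a possibly infinite, well-typed tree built from
variables, terminals, applications $rs$ and abstractions $\lambda x.r$. It is
\emph{regular} if it has finitely many distinct subtrees, and it is then
presented by a finite graph.

\begin{defi}[Continuous Normal Form~\cite{Aehlig}]
Let $\rep$ and $\beta$ be new unary terminals. For closed lambda-trees
$v,\vec v$ with $v\,\vec v$ of ground type, the tree $v\cn(\vec v)$ is defined
corecursively by
\begin{align*}
 (rs)\cn(\vec v)&=\rep(r\cn(s,\vec v)),\\
 (\lambda x.r)\cn(s,\vec v)&=\beta(r[s/x]\cn(\vec v)),\\
 \term\cn(v_1,\dots,v_k)&=\term(v_1\cn(),\dots,v_k\cn()).
\end{align*}
The \emph{continuous normal form} of a closed ground lambda-tree $t$ is
$t^\beta=t\cn()$.
\end{defi}

\begin{prop}\label{prop:lift}
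From a closed regular lambda-tree $t$ of ground type one can compute a recursion
scheme over $\Sigma\cup\{\rep,\beta\}$ that denotes $t^\beta$.
\end{prop}
\begin{proof}
To each subtree $u$ of $t$ we associate a term $\widehat u$ of the same type. If
$u$ is a variable or a terminal, then $\widehat u=u$. Otherwise
$\widehat u=N_u\,\vec z$, where $N_u$ is a new non-terminal and $\vec z$ lists
the free variables of $u$, which can be found by a search in the graph. The
equations are
\[
 S=\widehat t,\qquad
 \widehat{rs}\;\vec y=\rep(\widehat r\;\widehat s\;\vec y),\qquad
 \widehat{\lambda x.r}\;x\;\vec y=\beta(\widehat r\;\vec y),
\]
with as many fresh variables $\vec y$ as are needed to reach ground type. The
variables on each left-hand side are distinct and include those on the right, so
this is a recursion scheme.

We define inductively when a closed term \emph{represents} a closed lambda-tree.
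A terminal represents itself. If the subtree $u$ is an application or an
abstraction, and $\theta,\eta$ are substitutions for its free variables such
that each $\theta(z)$ represents $\eta(z)$, then $\widehat u\theta$ represents
$u\eta$. Note that this last implication then holds for variables and terminals
$u$ as well.

We claim that $\tree(p\,\vec p)=v\cn(\vec v)$ whenever $p,p_1,\dots,p_n$
represent $v,v_1,\dots,v_n$ and $p\,\vec p$ is ground. By induction on depth, it
suffices to check that the two trees have the same root and that corresponding
immediate subtrees again form pairs of this kind.
\begin{itemize}
\item Case $p=v=\term$. Both roots are $\term$, and the subtrees are
  $\tree(p_i)$ and $v_i\cn()$.
\item Case $p=\widehat{rs}\,\theta$ and $v=(rs)\eta$. Both roots are $\rep$, and
  the subtrees are $\tree((\widehat r\theta)(\widehat s\theta)\,\vec p)$ and
  $r\eta\cn(s\eta,\vec v)$.
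\item Case $p=\widehat{\lambda x.r}\,\theta$ and $v=(\lambda x.r)\eta$. Then
  $n\geq1$. Let $\theta'$ and $\eta'$ extend $\theta$ and $\eta$ by
  $x\mapsto p_1$ and $x\mapsto v_1$. Both roots are $\beta$, and the subtrees
  are $\tree((\widehat r\theta')\,p_2\dots p_n)$ and
  $r\eta'\cn(v_2,\dots,v_n)$.
\end{itemize}
Since $\widehat t$ represents $t$, we obtain $\tree(S)=t^\beta$.
\end{proof}

\begin{rem}
A subtree of any closed lambda-tree has finitely many free variables. Without
regularity the same construction therefore gives a scheme with possibly
infinitely many non-terminals. Sections~\ref{sec:sound} and~\ref{sec:complete}
apply unchanged to such schemes. So certificates, like the calculus
of~\cite{Aehlig} that they replace, are sound and complete for all closed
lambda-trees of ground type.
\end{rem}

\section{Model Checking}\label{sec:mc}

\begin{thm}\label{thm:main}
It is decidable, for a recursion scheme of any level and a non-deterministic
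trivial automaton $\A$, whether $\A$ accepts the tree denoted by the scheme.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:char}, the tree is accepted if and only if some
certificate $\gamma$ has $\gamma(S)\cap I\neq\emptyset$. This can be decided by
Proposition~\ref{prop:dec}.
\end{proof}

\begin{cor}
It is decidable, for a closed regular lambda-tree $t$ of ground type, a trivial
automaton over $\Sigma\cup\{\rep,\beta\}$ and a state $q$, whether
$q\in\acc(t^\beta)$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} with $I=\{q\}$ to the scheme of
Proposition~\ref{prop:lift}.
\end{proof}

\begin{rem}
Fix the automaton and a finite set of types allowed for the symbols. A
certificate then consists of a bounded amount of data per symbol, and checking
it takes a bounded number of passes over each equation. The problem is thus
solved in non-deterministic linear time in the size of the scheme, which is the
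bound stated in~\cite{Aehlig}. We have made no attempt to keep the sets $C_\tau$
small, and we do not claim the optimal $n$-fold exponential bound for schemes of
level $n$~\cite{Ong,KO11}.
\end{rem}

We close by noting where the triviality of the acceptance condition was used.
Completeness relies only on~\eqref{eq:pre} and~\eqref{eq:step}, and these hold
for parity automata too. The soundness proof, however, chooses one transition at
a time and has no control over what happens along an infinite path. The argument
as it stands therefore does not give Ong's theorem for full monadic second order
logic.

\end{document}
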